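\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\emph}{\textbf}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bal}{\mathsf{Bal}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Sampling Balanced Connected Partitions of Planar Graphs\\ via Random Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tests for gerrymandering compare a districting plan with random partitions of an $n$-vertex planar graph into $k$ connected districts of nearly equal population. The usual reference distribution is the \emph{spanning tree distribution}, given by the components of a uniformly random balanced forest with $k$ trees. Rejection sampling needs about $1/p$ trials, where $p$ is the fraction of such forests that are balanced. Even on grids, the resulting time bounds have an exponent that is at least linear in $k$. We reduce the exponent to its square root.
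(1) On every connected planar graph, for every $k$ and every population slack, including zero, the spanning tree distribution can be sampled approximately in time $n^{O(\sqrt{k+\log_n(1/p)})}$.
(2) On the square grid, $p\ge n^{-O(k)}$ for all $k\le n$, so the running time is $n^{O(\sqrt k)}$.
(3) Improving the exponent to $o(\sqrt k)$ on planar graphs with $p\ge n^{-O(k)}$ would give an algorithm for $r$-Clique with exponent $o(r)$.
(4) A short construction also disproves the conjecture of Akitaya et al.\ that recombination moves connect all partitions of a biconnected graph when the slack is at least $n/k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Dividing a graph into $k$ connected parts of equal size is NP-hard in planar graphs~\cite{DF85}, even for $k=2$~\cite{WBHK26}. Electoral redistricting asks for more than one such partition. There the vertices are precincts, the parts are districts, and a proposed plan is judged against a large sample of random plans. Most methods in use aim at the spanning tree distribution or a close relative. It weights a plan by the product of the numbers of spanning trees of its districts, and it favors plans with short boundaries~\cite{PT22}. A central theoretical question is how fast this distribution can be sampled with a proof of correctness.

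Practitioners rely on Markov chains, chiefly the \emph{recombination} chain of DeFord, Duchin, and Solomon~\cite{DDS19}, which merges two districts and divides them anew. Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{AKKST} showed that this move connects all plans of a Hamiltonian graph if the slack is large, but that deciding whether one plan can reach another is PSPACE-complete in planar graphs. They closed by asking which conditions on the graph, the number of districts, and the slack allow efficient sampling. Later work established connectivity in special cases with three districts~\cite{Cannon23}. It also found grid plans that admit no move at all~\cite{TF23}, and grid subgraphs on which the chain mixes exponentially slowly~\cite{CLLV22}.

The provably correct samplers are of two kinds. Dynamic programming, as in~\cite{CKM20}, takes time exponential in the branchwidth, which is of order $\sqrt n$ for a grid. Rejection sampling draws nearly uniform forests with $k$ components~\cite{ALOVV21} until one is balanced. Confirming a conjecture of Charikar, Liu, Liu, and Vuong~\cite{CLLV22}, Cannon, Pegden, and Tucker-Foltz~\cite{CPT24} proved that a $2^{-O(k^2)}n^{-O(k)}$ fraction of these forests is balanced in a grid whose longer side is divisible by $k$. They obtained a sampler with expected running time $O(n^{3k-2}\log n)$ for constant $k$, and polynomial-time samplers for constant $k$ and approximate balance on other lattice-like graphs. For $k=2$, a single trial can be made faster~\cite{CPPT25}, but the number of trials stays the same. The exponential growth in $k$ is described in~\cite{BUD26,CPPT25} as the obstacle to using these methods. This paper gives a sampler whose dependence on $k$ is subexponential, and it needs no lattice structure.

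\paragraph{Definitions.}
Let $G$ be a connected planar graph with $n\ge2$ vertices. Every vertex has a nonnegative integer \emph{population} bounded by a fixed polynomial in $n$. Following~\cite{AKKST}, a \emph{$(k,s)$-BCP} is a partition of $V(G)$ into $k$ \emph{districts}, each inducing a connected subgraph, whose populations differ from their average by at most the \emph{slack} $s\geq 0$. The set of these partitions is $\Bal_s(G,k)$.

A \emph{$k$-forest} is a spanning forest with $k$ components. It is \emph{balanced} if its components form a $(k,s)$-BCP. The \emph{balanced fraction} $p=p(G,k,s)$ is the proportion of $k$-forests that are balanced. The \emph{spanning tree distribution} on $\Bal_s(G,k)$ is the law of the components of a uniformly random balanced $k$-forest. It gives $\{V_1,\dots,V_k\}$ a probability proportional to $\prod_i\tau(G[V_i])$, where $\tau$ counts spanning trees.

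\paragraph{Balanced Sampling Problem BS$(G,k,s)$:}
Given $G$, $k$, and $s$ with $\Bal_s(G,k)\neq\emptyset$, and given $0<\delta<1/2$, output a random partition whose law is within total variation distance $\delta$ of the spanning tree distribution.

\paragraph{Our Results.}
The main result, Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}, solves BS$(G,k,s)$ on every connected planar graph in time
\[
n^{O\left(\sqrt{k+\log_n(1/p)}\right)}\cdot\log^{O(1)}(1/\delta).
\]
The algorithm need not know $p$, and it also approximates the number of balanced forests. In Section~\ref{sec:grid} we show that $p\ge n^{-O(k)}$ on the square grid, uniformly in $k$, so that the running time there is $n^{O(\sqrt k)}$ (Theorem~\ref{thm:grid}).

Section~\ref{sec:hardness} contains the negative results. Some dependence on $p$ is unavoidable unless $\mathrm{NP}=\mathrm{RP}$, by the hardness of the case $k=2$. We show that even under the promise $p\geq n^{-O(k)}$, the exponent $O(\sqrt k)$ cannot be improved on planar graphs without a corresponding improvement for Clique (Theorem~\ref{thm:hard}). We also disprove the conjecture of~\cite{AKKST} on recombination in biconnected graphs (Proposition~\ref{prop:recom}).

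The main new tool is the decomposition in Section~\ref{sec:cells}. Put $t=k+\log_n(1/p)$. Informally, a random balanced forest differs from a uniform spanning tree by $O(t\log n)$ bits of information. We cut the forest into $O(t)$ subtrees, called cells, so that any $r$ of them together carry only $O(r\log n)$ of these bits. By planarity, some $O(\sqrt t)$ cells separate the others into small groups. Such a separator carries so little information that one appears in an unconditioned random spanning tree with probability $n^{-O(\sqrt t)}$. We find it by sampling trees, and recurse on the groups.

Several ingredients come from earlier work. Applying the separator theorem~\cite{LT80} to an unknown solution is standard in planar optimization~\cite{MP15}. There the candidate separators can be enumerated, whereas ours are long random curves. Our bound on cells resembles the spread condition of~\cite{ALWZ21}. We remove the error accumulated at each level of the recursion by the method of Sinclair and Jerrum~\cite{SJ89}. Viewing district boundaries as paths in the dual tree, and matching the areas cut off by two independent paths, are ideas from~\cite{CPT24}.

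\section{Instances and Splits}
\label{sec:splits}

In this section, we generalize the problem so that it is closed under cutting the graph into regions. Throughout Sections~\ref{sec:splits}--\ref{sec:algorithm}, fix an integer $N\ge 8$ and a set $\cL\subseteq\{1,\dots,N\}$ of \emph{legal} weights. Later $N$ will be polynomial in $n$.

\paragraph{Instances.}
An \emph{instance} $I$ consists of
\begin{itemize}\itemsep0pt
\item a connected plane graph $H=(V,E)$ of maximum degree at most 3, with positive integer vertex weights, and with fewer than $N$ vertices, fewer than $N$ edges, and fewer than $N$ faces;
\item an acyclic set $Y\subseteq E$ of \emph{forced} edges;
\item a set $R\subseteq V$ of \emph{roots}, each with a \emph{demand} in $\{1,\dots,N\}$;
\item an integer $0\le j<N$ such that $c(I):=|R|+j\ge1$.
\end{itemize}
A \emph{solution} is a spanning forest $F\supseteq Y$ with $c(I)$ components such that the roots lie in distinct components, the component of each root has weight equal to its demand, and the other $j$ components have legal weights. Let $Z(I)$ be the number of solutions.

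A \emph{tree of $I$} is a spanning tree of $H$ that contains $Y$. Let $\tau(I)$ be the number of these trees, and let $\mu$ be the uniform distribution on them. By the matrix-tree theorem, we can compute $\tau(I)$ and sample from $\mu$ in polynomial time. The \emph{density} of $I$ is $\rho(I)=Z(I)/\tau(I)$. We call $I$ \emph{$t$-tame} if
\[
c(I)\le t\qquad\text{and}\qquad\rho(I)\ge N^{-t}.
\]

For $U\subseteq V$, let $\partial U$ be the set of edges with exactly one endpoint in $U$. If $H[U]$ is connected, let $\tau(U)\geq1$ count its spanning trees that contain all its forced edges. A partition $\cD$ of $V$ is \emph{connected} if every part induces a connected subgraph. For such a partition, put
\[
\partial\cD=\bigcup_{D\in\cD}\partial D\qquad\text{and}\qquad\pi(\cD)=\frac1{\tau(I)}\prod_{D\in\cD}\tau(D).
\]
We often use the fact that there are at most $N^x$ sets of at most $x$ edges.

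\begin{lemma}\label{lem:count}
Let $x\ge1$ be an integer.
\begin{enumerate}\itemsep0pt
\item[(a)] Every connected partition $\cD$ satisfies $\mu(|T\cap\partial\cD|\le x)\le N^{2x}\pi(\cD)$.
\item[(b)] The sum of $\pi(\cD)$ over all connected partitions with at most $x+1$ parts and $|Y\cap\partial\cD|\le x$ is at most $N^{3x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Deleting the edges of $T\cap\partial\cD$ from $T$ leaves at most $x+1$ components. Adding at most $x$ edges then gives a spanning tree in every part. So $T$ differs in at most $2x$ edges from one of $\prod_D\tau(D)$ forests.

(b) The sum, multiplied by $\tau(I)$, counts distinct spanning forests $F$ with at most $x+1$ components and $|Y\setminus F|\le x$. Extend $Y$ to a maximal forest $F'$ in $F\cup Y$, and extend $F'$ to a spanning tree $T$. We have $|F'\setminus F|\le x$ and $|F'|\ge|F|$. Hence $|F\setminus F'|\le x$ and $|T\setminus F'|\le x$, and $F$ differs from a tree of $I$ in at most $3x$ edges.
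\end{proof}

\paragraph{Splits.}
For an integer $b\ge1$, a \emph{$b$-split} $\sigma$ of $I$ consists of the following data.
\begin{enumerate}\itemsep0pt
\item[(i)] A connected partition $\cD$ into at most $b+1$ \emph{regions}. Some regions are designated \emph{separating}, and no two nonseparating regions are adjacent.
\item[(ii)] A set $X$ of at most $b$ edges with $Y\cap\partial\cD\subseteq X\subseteq\partial\cD$. Every edge of $X$ has a direction and a \emph{flow} in $\{1,\dots,N\}$. The tails are distinct and do not belong to $R$.
\item[(iii)] Integers $j_D\ge0$, for $D\in\cD$, whose sum is $j$.
\end{enumerate}
For every region $D$, these data define an instance $I_D$ on $H[D]$ with parameter $j_D$. It inherits the forced edges, weights, roots, and demands in $D$, with two changes. Every tail in $D$ becomes a root whose demand is the flow on its edge. The flow on every edge with head in $D$ is added to the weight of that head. As part of the definition, we require $c(I_D)\geq1$ for all regions and $c(I_D)=1$ for separating regions.

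Write $\pi(\sigma)=\pi(\cD)$. The split is \emph{visible} in a tree $T$ if $|T\cap\partial\cD|\le b$. Every partition belongs to at most $N^{O(b)}$ splits. The partition of a visible split arises by deleting at most $b$ edges of $T$ and grouping the components. Therefore at most $N^{O(b)}$ splits are visible in $T$, and they can be listed in time $N^{O(b)}$.

We say that $\sigma$ \emph{produces} every edge set $X\cup\bigcup_DF_D$ in which each $F_D$ is a solution of $I_D$.

\begin{lemma}\label{lem:glue}
\begin{enumerate}\itemsep0pt
\item[(a)] Each of the $\prod_DZ(I_D)$ edge sets produced by a split is a solution of $I$.
\item[(b)] Every solution is produced by at most $N^{O(b)}$ different $b$-splits.
\item[(c)] Let $F$ be a solution and let $\cD$ be as in (i). If $|F\cap\partial\cD|\le b$ and $F[D]$ is connected for every separating region $D$, then some $b$-split with these regions produces $F$.
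\end{enumerate}
\end{lemma}
\begin{proof}
(a) Contract every component of every $F_D$ to a node. The edges of $X$ form a directed graph on these nodes. Every node has outdegree at most one, because a component contains at most one root of $I_D$. The modified weight of the node at the tail of an edge equals the flow, and that of the node at its head is larger than the flow. So there is no directed cycle, and the graph is a forest with one sink in each tree. By induction from the leaves, the modified weight of a sink equals the original weight of its whole tree. The sinks are the $|R|$ nodes that contain original roots and the $j$ nodes without roots, so all requirements hold.

(b) Given $F$, there are $N^{O(b)}$ choices for the data in (ii). Every separating region is the vertex set of a component of $F\setminus X$, which gives $N^{O(b)}$ choices for these regions. The other regions are the components of the rest of $H$. Finally, there are $N^{O(b)}$ choices in (iii).

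(c) In each component of $F$, choose a top vertex, taking the root if there is one. Direct the edges of $X=F\cap\partial\cD$ toward the top vertices. Let the flow on an edge be the weight of the subtree below it, and let $j_D$ count the top vertices in $D\setminus R$. Then $F[D]$ is a solution of $I_D$ for every $D$.
\end{proof}

\section{Decomposition into Cells}
\label{sec:cells}

In this section, we cut a typical solution into $O(t)$ cells, any $r$ of which are at most $N^{O(r)}$ times as likely to occur as they are to be visible in a random tree (Lemma~\ref{lem:cells}). Fix a $t$-tame instance $I$, and write $c=c(I)$ and $\rho=\rho(I)$. The symbol $\Pr$ refers to a uniformly random solution $F$. Until Lemma~\ref{lem:cells}, we assume $c\ge2$.

\paragraph{Preliminaries.}
We identify every edge of $H$ with its dual edge. If $T$ is a spanning tree of $H$, then $T^*=E\setminus T$ is a spanning tree of the dual graph, whose vertices are the faces of $H$. For edge sets $A$ and $B$, put
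\[
m(A)=\mu(T\cap A=\emptyset)\qquad\text{and}\qquad m(A\mid B)=\frac{m(A\cup B)}{m(B)},
\]
where the second definition assumes $m(B)>0$. We need three facts.
\begin{enumerate}\itemsep0pt
\item[(F1)] If $B'\subseteq B$ and $A\cap B=\emptyset$, then $m(A\mid B)\le m(A\mid B')$.
\item[(F2)] For a single edge $e$, either $m(e\mid B)=0$ or $m(e\mid B)\ge1/N$.
\item[(F3)] The sum of $m(\gamma\mid B)$ over all simple dual paths $\gamma$ between two given faces is at most 1.
\end{enumerate}
Indeed, conditioning $\mu$ on avoiding $B$ gives the uniform spanning tree of $(H-B)/Y$. An edge of that graph belongs to the tree with probability equal to the effective resistance between its endpoints, and deleting other edges cannot decrease this resistance~\cite[Chapters 2 and 4]{LP16}. Applying this to the edges of $A$ one at a time gives (F1). An edge on a cycle of length at most $N$ has effective resistance at most $1-1/N$, which gives (F2). Fact (F3) holds because $T^*$ contains only one path between the two faces.

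\paragraph{The skeleton.}
Extend $F$ to a tree $T=F\cup K$, where the set $K$ of $c-1$ edges is chosen by a fixed rule that depends only on the vertex sets of the components of $F$. The \emph{skeleton} $S$ is the smallest subtree of $T^*$ that contains both dual endpoints of every edge of $K$. It has fewer than $2c$ leaves. Cutting it at its vertices of degree at least 3 therefore gives at most $4c$ paths, called \emph{branches}. Order and direct the branches by a fixed rule that depends only on $S$. The \emph{header} $J$ consists of $K$ and the list of first and last faces of the branches. It takes at most $N^{O(c)}$ values.

\begin{lemma}\label{lem:markov}
Every value of $(J,S)$ that occurs has probability $m(S)/\rho$. Conditioned on this value, $T$ is uniform among the trees of $I$ that avoid $S$.
\end{lemma}
\begin{proof}
Take a solution $F$ with the given value, and let $\cD$ be its partition into components. If $e\in\partial\cD\setminus K$, then the cycle in $T+e$ contains an edge $f\in K$. By duality, $e$ lies on the path in $T^*$ between the dual endpoints of $f$. Thus $\partial\cD\setminus K\subseteq S$.

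Let $T'$ be any tree of $I$ that avoids $S$. Its only available edges between parts of $\cD$ are those of $K$, and these form a tree on the parts. So $K\subseteq T'$, and $T'\setminus K$ has partition $\cD$. Since $K\cap Y=\emptyset$, the forest $T'\setminus K$ is a solution, and the rule assigns it the same set $K$. Its skeleton is $S$, because $S\subseteq(T')^*$. Hence the solutions with value $(J,S)$ correspond bijectively to the $m(S)\tau(I)$ trees that avoid $S$.
\end{proof}

\paragraph{Gains and pieces.}
List the edges of $S$ as $e_1,e_2,\dots$, one branch after another. The \emph{history} at time $i$ is $h_i=(J,e_1,\dots,e_i)$. It determines whether the list is complete and, if not, the face at which $e_{i+1}$ starts. Define
\[
\theta_i=\frac{\Pr[\text{the next edge is }e_i\mid h_{i-1}]}{m(e_i\mid\{e_1,\dots,e_{i-1}\})}.
\]
This is a function of $h_i$, and $\theta_i\le N$ by (F2). A \emph{run} is a nonempty sequence of consecutive edges of one branch. Its \emph{gain} is the product of its values $\theta_i$. If a run $\gamma$ starts just after time $i$, then the product telescopes to
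\begin{equation}\label{eq:gain}
\Pr[\text{the next edges are }\gamma\mid h_i]=\mathrm{gain}(\gamma)\cdot m(\gamma\mid\{e_1,\dots,e_i\}).
\end{equation}
Scan each branch and divide it into \emph{pieces}. Close the current piece as soon as it contains a run of gain greater than $N^4$, or when the branch ends. Since $\theta_i\le N$, every run inside a piece has gain at most $N^5$.

\begin{lemma}\label{lem:pieces}
With probability at least $1/2$, there are $O(t)$ pieces.
\end{lemma}
\begin{proof}
Fix a history $h_i$ and a face $x$. By \eqref{eq:gain} and (F3), the conditional probability that the next edges form a run that ends at $x$ and has gain less than $N^{-3}$ is at most $N^{-3}$. Take a union bound over $i$ and $x$. With probability at least $1-1/N\geq 3/4$, every run has gain at least $N^{-3}$. Also, with probability at least $3/4$, the header takes a value whose probability $\Pr[J]$ is at least $N^{-O(c)}$.

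Assume that both events occur. By Lemma~\ref{lem:markov}, the product of the gains of all pieces is
\[
\frac{\Pr[S\mid J]}{m(S)}=\frac1{\rho\Pr[J]}\le N^{O(t)}.
\]
A piece closed by the first rule consists of at most one initial run followed by a run of gain greater than $N^4$. Its gain is therefore at least $N$. There are at most $4c$ other pieces, and each has gain at least $N^{-3}$. The bound follows because $c\le t$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $A$ be a fixed edge set and let $r\ge1$. The probability that $T$ avoids $A$ and that $A\cap S$ is a union of at most $r$ runs, each inside a piece, is at most $N^{O(r)}m(A)$.
\end{lemma}
\begin{proof}
We may assume that $A$ is a forest in the dual graph, as otherwise no tree avoids it. By merging overlapping runs within a piece, we may take the runs to be disjoint. A run in $A$ is specified by its two end faces and its starting time. At the cost of a factor $N^{O(r)}$, we can therefore fix the runs $\gamma_1,\dots,\gamma_q$, where $q\le r$, in order of appearance, together with their starting times. Put $A_a=\gamma_1\cup\dots\cup\gamma_a$, with $A_0=\emptyset$.

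Let $\mathcal E_a$ be the event that $\gamma_a$ appears at its prescribed time with gain at most $N^5$. The history just before that time determines whether $\mathcal E_1,\dots,\mathcal E_{a-1}$ hold. Condition on a history for which they do, and let $B\supseteq A_{a-1}$ be its edge set. If $\mathcal E_a$ is possible at all, then $\gamma_a\cap B=\emptyset$. By \eqref{eq:gain} and (F1), its conditional probability is at most
\[
N^5m(\gamma_a\mid B)\le N^5m(\gamma_a\mid A_{a-1}).
\]
Thus $\Pr[\mathcal E_1\cap\dots\cap\mathcal E_q]\le N^{5r}m(A_q)$.

Now condition on a value of $(J,S)$ for which these events hold and $A\cap S=A_q$. By Lemma~\ref{lem:markov} and (F1), the tree $T$ avoids $A$ with probability $m(A\setminus A_q\mid S)\le m(A\setminus A_q\mid A_q)$. The product of the two bounds is $N^{5r}m(A)$.
\end{proof}

It remains to pass from pieces of the dual tree to subtrees of $F$.

\begin{lemma}\label{lem:cells}
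Let $I$ be $t$-tame. There is a set $\cG$ of at least half of the solutions, and for every $F\in\cG$ a partition $\cC(F)$ of $V$ into $O(t)$ \emph{cells}, with the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] Every cell induces a subtree of $F$, and some tree $T\supseteq F$ satisfies $|T\cap\partial C|\le3$ for all cells $C$.
\item[(b)] For all $r\ge1$ and all fixed sets $C_1,\dots,C_r\subseteq V$,
\[
\Pr\bigl[F\in\cG\text{ and }C_1,\dots,C_r\in\cC(F)\bigr]\le N^{O(r)}\,\mu\bigl(|T\cap(\partial C_1\cup\dots\cup\partial C_r)|\le3r\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $c=1$, use the single cell $V$. Otherwise let $\cG$ be the event in Lemma~\ref{lem:pieces}, and let $T=F\cup K$ as above. Mark the endpoints in $H$ of every edge of $K$ and of the first and last edge of every piece. Also mark the vertices of degree 3 in the smallest subtree of $T$ that contains these marks. There are $O(t)$ marks in total. The cells are the marked vertices, as singletons, and the components that remain when the marked vertices are deleted from $T$.

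Since $H$ has maximum degree at most 3, there are $O(t)$ cells. At most two edges of $T$ leave an unmarked cell, as otherwise the cell would contain one of the added marks. No edge of $K$ lies inside a cell. This proves (a).

We claim that $\partial C\cap S$ is a union of at most three runs, each inside a piece. This is clear if $C$ is a marked vertex, so let $C$ be unmarked. The cut $\partial C$ has even degree at every dual vertex. Hence $\partial C\setminus T$ is a subforest of $T^*$ with at most four vertices of odd degree, and it is a union of at most two paths. Each of them meets the subtree $S$ in a path $Q$, possibly empty. Every edge of $Q$ has an unmarked endpoint in $H$, so it is neither first nor last in its piece. Both dual endpoints of such an edge have degree 2 in $S$, and the adjacent edges of $S$ belong to the same piece. Thus $Q$ lies inside one piece, which proves the claim.

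For (b), put $B=\bigcup_i\partial C_i$. In the event under consideration, $T\cap B$ is one of at most $N^{3r}$ sets of at most $3r$ edges. Fix this set, and let $A$ be its complement in $B$. Then $T$ avoids $A$, and $A\cap S=B\cap S$ is a union of at most $3r$ runs inside pieces. Lemma~\ref{lem:spread} bounds the probability by $N^{O(r)}m(A)$, and $m(A)\le\mu(|T\cap B|\le3r)$.
\end{proof}

The cells depend on conditional probabilities that we cannot compute. They are used only in the analysis.

\section{Sampling in Planar Graphs}
\label{sec:algorithm}

In this section, we prove the main theorem. The algorithm alternates between two steps. The first combines accurate estimates for smaller values of $t$ into a rough estimate, and the second turns rough estimates into accurate ones.

A \emph{$(t,\Lambda)$-estimator} is a randomized algorithm that takes any instance $I$ with $c(I)\le t$ and outputs a number $\hat\rho\ge0$. With probability at least $3/4$, it must satisfy $\hat\rho\le\Lambda\rho(I)$ and, if $I$ is $t$-tame, also $\hat\rho\ge\rho(I)/\Lambda$. The acceptable outputs form an interval, so the median of $O(\log(1/\delta))$ independent outputs fails with probability at most $\delta$. The recursion ends with the following estimator.

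\begin{lemma}\label{lem:base}
For $t\geq 1$, there is a $(t,8)$-estimator with running time $N^{O(t)}$.
\end{lemma}
\begin{proof}
For a tree $T$, let $\xi(T)$ be the sum, over all solutions $F\subseteq T$, of the reciprocal of the number of trees that contain $F$. We have $0\le\xi\le N^t$, and the mean of $\xi$ under $\mu$ is $\rho(I)$. Output the average of $\lceil32N^{2t}\rceil$ samples. By Markov's inequality, it exceeds $8\rho(I)$ with probability at most $1/8$. If $I$ is $t$-tame, its variance is at most $\rho(I)^2/32$, so it is less than $\rho(I)/2$ with probability at most $1/8$.
\end{proof}

\subsection{Finding a Split}

\begin{lemma}\label{lem:split}
There is a constant $t_0$ such that the following holds for every $t\ge t_0$, with an integer $b=O(\sqrt t)$ depending only on $t$. If $I$ is $t$-tame and $T$ is drawn from $\mu$, then with probability at least $N^{-O(b)}$ some $b$-split visible in $T$ satisfies
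\[
\text{every $I_D$ is $(t/4)$-tame}\qquad\text{and}\qquad\prod_D\rho(I_D)\ge N^{-O(b)}\rho(I).
\]
\end{lemma}
\begin{proof}
Let $0<\beta\le1/4$ be a constant to be chosen at the end, and take $t_0\geq1/\beta$. The constants hidden in this proof do not depend on $\beta$. For $y\geq1$, a planar graph with $M$ vertices has a set of $O(M/\sqrt y)$ vertices whose removal leaves components with at most $y$ vertices~\cite{LT80}. For $F\in\cG$, apply this to the adjacency graph of the cells. We obtain a set of at most $b/3$ cells, where $b=O(\sqrt{t/\beta})$, whose removal leaves components with at most $\beta t$ cells each. We may take this set to be nonempty.

Use these cells as the separating regions, and the unions of the cells in each remaining component as the other regions. By Lemma~\ref{lem:cells}(a), some tree containing $F$ has at most $b$ edges between regions. In particular, there are at most $b+1$ regions. Lemma~\ref{lem:glue}(c) gives a $b$-split $\sigma(F)$ that produces $F$, and $c(I_D)\le\beta t\le t/4$ for all its regions.

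Put $\nu(\sigma)=\Pr[F\in\cG\text{ and }\sigma(F)=\sigma]$. Let $\Pi$ be the sum of $\pi(\sigma)$ over all $b$-splits. By Lemma~\ref{lem:count}(b), $\Pi\le N^{O(b)}$. Call $\sigma$ \emph{heavy} if $\nu(\sigma)\ge\pi(\sigma)/(4\Pi)$. The heavy splits have total $\nu$-mass at least $1/2-1/4=1/4$. We show that a heavy split is visible often enough, and that every heavy split has the required properties.

Lemma~\ref{lem:cells}(b), applied to the separating regions, gives $\nu(\sigma)\le N^{O(b)}\mu(\sigma\text{ is visible})$. So the expected number of visible heavy splits is at least $N^{-O(b)}$. This number never exceeds $N^{O(b)}$, so it is positive with probability at least $N^{-O(b)}$.

Now fix a heavy split $\sigma$. Since $\sigma(F)$ produces $F$,
\[
N^{-O(b)}\pi(\sigma)\le\nu(\sigma)\le\frac{\prod_DZ(I_D)}{Z(I)}=\pi(\sigma)\,\frac{\prod_D\rho(I_D)}{\rho(I)}.
\]
This is the required bound on the product.

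It remains to bound each density from below. If $D$ is separating, then $I_D$ has a solution and $c(I_D)=1$, so $\rho(I_D)=1$. Let $D$ be nonseparating. Every $F$ with $\sigma(F)=\sigma$ divides $D$ into a family $\cC$ of at most $\beta t$ cells. Fix such a family. Apply Lemma~\ref{lem:cells}(b) to $\cC$ together with the separating regions, and then apply Lemma~\ref{lem:count}(a) to the partition in which $D$ is replaced by $\cC$. It follows that the solutions with family $\cC$ contribute at most
\[
N^{O(\beta t+b)}\,\pi(\sigma)\,\frac{\prod_{C\in\cC}\tau(C)}{\tau(D)}
\]
to $\nu(\sigma)$.

For every family $\cC$ that occurs, choose one $F$ in which it occurs. The forest $F[D]$ is a solution of $I_D$. It remains one when the subtree in each cell is replaced by any spanning tree of that cell containing its forced edges. This gives $\prod_{C\in\cC}\tau(C)$ solutions of $I_D$, and $\cC$ can be recovered from each of them by deleting at most $3\beta t$ edges. Consequently,
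\[
\sum_{\cC}\prod_{C\in\cC}\tau(C)\le N^{3\beta t}Z(I_D),
\qquad\text{and so}\qquad
\nu(\sigma)\le N^{O(\beta t+b)}\pi(\sigma)\rho(I_D).
\]
Since $\sigma$ is heavy, $\rho(I_D)\ge N^{-a(\beta t+b)}$ for an absolute constant $a\ge1$. Choose $\beta=1/(8a)$, and then choose $t_0$ so large that $ab\le t/8$ for all $t\ge t_0$.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $t\ge t_0$. If there is a $(t/4,8)$-estimator with running time $W$, then there is a $(t,N^{O(\sqrt t)})$-estimator with running time $N^{O(\sqrt t)}W$.
\end{lemma}
\begin{proof}
Draw $N^{O(b)}$ independent trees from $\mu$. We take enough of them that, if $I$ is $t$-tame, the event in Lemma~\ref{lem:split} occurs for at least one with probability at least $0.9$. List all splits that are visible in these trees and have $c(I_D)\le t/4$ for every $D$. Estimate each $\rho(I_D)$ with the given estimator, taking medians so that all estimates are acceptable with probability at least $0.95$. Output the largest product $\prod_D\hat\rho(I_D)$, or $0$ if the list is empty.

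A split has at most $b+1$ regions, so the errors of the estimates cost a factor of at most $8^{b+1}$. The lower bound follows from Lemma~\ref{lem:split}. For the upper bound, Lemmas~\ref{lem:count}(a) and~\ref{lem:glue}(a,b) give, for every instance,
\[
\sum_\sigma\mu(\sigma\text{ is visible})\prod_D\rho(I_D)
\le\frac{N^{2b}}{\tau(I)}\sum_\sigma\prod_DZ(I_D)
\le N^{O(b)}\rho(I).
\]
Sum this over the sampled trees and apply Markov's inequality. With probability at least $0.9$, every listed split has $\prod_D\rho(I_D)\le N^{O(b)}\rho(I)$.
\end{proof}

\subsection{Removing the Error}

Lemma~\ref{lem:rough} cannot simply be iterated, because the errors of all subproblems would multiply. We remove the error at each level with a random walk, as in~\cite{SJ89}. Our estimators give no lower bound for instances of small density, so we add a known term to the quantity being estimated.

\begin{lemma}\label{lem:boost}
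Suppose there is a $(2t,\Lambda)$-estimator with running time $W$, where $\Lambda\ge2$ and $t$ is a positive integer. Then there is a $(t,8)$-estimator with running time $(N\Lambda)^{O(1)}W$. Moreover, for $t$-tame instances and $0<\eps,\delta<1/2$, we can
\begin{enumerate}\itemsep0pt
\item[(a)] sample a solution within total variation distance $\delta$ of uniform in time $(N\Lambda\log(1/\delta))^{O(1)}W$;
\item[(b)] compute $Z(I)$ within a factor $1\pm\eps$, with probability $1-\delta$, in time $(N\Lambda\eps^{-1}\log(1/\delta))^{O(1)}W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=c(I)\le t$. Every solution has $\ell=|V|-c-|Y|$ unforced edges, and we may assume $\ell\ge0$. Consider the rooted tree whose nodes are the sequences $x$ of at most $\ell$ distinct unforced edges such that $Y\cup x$ is acyclic. The children of $x$ are its extensions by one edge, and the top node $o$ is the empty sequence. Let $I_x$ be the instance $I$ with forced set $Y\cup x$. For a node $x$ of length $\ell-i$, define
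\[
w(x)=i!\;\tau(I_x)\left(\rho(I_x)+N^{-2t}\binom{i+c-1}{c-1}\right).
\]
A solution of $I_x$ has $i$ unforced edges, and a tree of $I_x$ has $i+c-1$. By double counting, $w(x)$ is the sum of $w$ over the children of $x$ whenever $i\geq1$.

Define $g(x)$ by the same formula, with an estimate in place of $\rho(I_x)$. At the leaves, use the exact value. If the estimate is acceptable, then
\begin{equation}\label{eq:g}
w(x)/\Lambda\le g(x)\le\Lambda w(x).
\end{equation}
For the lower bound, note that either $I_x$ is $2t$-tame, or the added term is at least half of $w(x)$. There are at most $N^N$ nodes, so polynomially many repetitions per estimate ensure that \eqref{eq:g} holds at all nodes with probability at least $1-\delta/10$. We compute $g(x)$ only when it is first needed, and then store it. Assume from now on that \eqref{eq:g} holds everywhere.

Run the following lazy walk from $o$. At a node $x$, propose each neighbor $y$ with probability $1/(2N)$, and move there with probability $\min\{1,g(y)/g(x)\}$. The walk is reversible with stationary distribution $g/\Sigma$, where $\Sigma=\sum_xg(x)$. The subtree of any node $y$ has at most $N$ levels, so its total $g$-weight is at most $N\Lambda w(y)$. In particular, $o$ has stationary probability $\alpha_0\ge1/(N\Lambda^2)$. The stationary flow from $y$ to its parent is at least $w(y)/(2N\Lambda\Sigma)$.

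Any set of nodes that avoids $o$ is covered by the subtrees of its topmost members, and the parents of those members lie outside the set. Applying this to the side of a cut that avoids $o$ shows that the conductance is at least $\Phi=1/(2N^2\Lambda^2)$. By~\cite{SJ89}, the walk is within distance $\zeta$ of stationarity after $O(\Phi^{-2}\log(1/(\alpha_0\zeta)))$ steps. We choose $\zeta$ so small that all samples below can be coupled with exact stationary samples, except with probability $\delta/10$.

Given a stationary sample $x$, accept it with probability $1/w(x)$ if it is a leaf and $Y\cup x$ is a solution. Note that $w(x)\geq1$ in this case. Otherwise reject it. Every solution corresponds to $\ell!$ leaves, so an accepted solution is uniform. The acceptance probability is $\alpha=\ell!\,Z(I)/\Sigma$. If $I$ is $t$-tame, then $N^{-2t}\binom{\ell+c-1}{c-1}\le N^{-t}\le\rho(I)$. Hence $w(o)\le2\,\ell!\,Z(I)$ and $\alpha\ge1/(2N\Lambda)$. This proves (a).

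For every instance with $c\leq t$, we have
\[
Z(I)=\frac{\alpha}{\alpha_0}\cdot\frac{g(o)}{\ell!}.
\]
Estimate $\alpha$ and $\alpha_0$ from independent samples, with additive error at most $\eps/(100N\Lambda^2)$. Output $0$ if the estimate of $\alpha$ is less than $1/(4N\Lambda)$, which does not happen for $t$-tame instances. Otherwise the formula gives $Z(I)$ within a factor $1\pm\eps$. This proves (b), and division by $\tau(I)$ gives the $(t,8)$-estimator.
\end{proof}

\subsection{The Algorithm}

The preceding lemmas combine to give the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected planar graph with $n$ vertices and polynomially bounded populations, and suppose that $p=p(G,k,s)>0$. There is a randomized algorithm that solves BS$(G,k,s)$ without knowing $p$ and, with probability at least $1-\delta$, runs in time
\[
n^{O\left(\sqrt{k+\log_n(1/p)}\right)}\cdot\log^{O(1)}(1/\delta).
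\]
With an additional factor $\eps^{-O(1)}$ in the running time, it computes the number of balanced $k$-forests within a factor $1\pm\eps$ with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
Replace every vertex of degree $d>3$ by a path of $d$ copies joined by forced edges, and attach its original edges to the copies in their cyclic order. Every other vertex is its own single copy. This gives a plane graph $H$ of maximum degree at most 3. Put $B=|V(H)|+1$. Give every vertex of $H$ weight 1, and add $B$ times the population of each original vertex to one of its copies. Choose $N=n^{O(1)}$ larger than the total weight and large enough for $H$. Declare $x\leq N$ legal if $\lfloor x/B\rfloor$ is an allowed district population. Finally, put $R=\emptyset$ and $j=k$.

The solutions of this instance $I$ correspond to the balanced $k$-forests of $G$, and its trees correspond to the spanning trees of $G$. Every spanning tree contains a $k$-forest, and every $k$-forest lies in at most $N^k$ spanning trees. Thus $\rho(I)\ge pN^{-k}$, and $I$ is $t$-tame for all $t\ge k+\log_N(1/p)$.

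For each power of two $t$, we construct a $(t,8)$-estimator, whose running time we denote by $W(t)$. For $t\le t_0$, use Lemma~\ref{lem:base}. For larger $t$, Lemma~\ref{lem:rough} turns the $(t/2,8)$-estimator into a $(2t,N^{O(\sqrt t)})$-estimator, and Lemma~\ref{lem:boost} turns that into a $(t,8)$-estimator. Hence
\[
W(t)\le N^{O(\sqrt t)}\,W(t/2).
\]
The exponents form a geometric series, so $W(t)=N^{O(\sqrt t)}$.

Run these estimators on $I$ for successive powers of two $t\ge k$, reducing the failure probability of the $i$th call to $\delta/2^{i+1}$. Stop when the output is at least $8N^{-t}$. If no call fails, then $I$ is $t$-tame when we stop, and we stop at the latest when $\rho(I)\ge64N^{-t}$. So the final value is $t=O(k+\log_n(1/p))$. Parts (a) and (b) of Lemma~\ref{lem:boost}, with error $\delta/2$, complete the proof.
\end{proof}

The set $\cL$ was arbitrary, and several statistics can be stored as the digits of one weight. The theorem therefore also holds if balance is replaced by any efficiently testable condition on a constant number of nonnegative, polynomially bounded, additive integer statistics of a district. In that case $p$ is the fraction of $k$-forests whose components all satisfy the condition.

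\section{Square Grids}
\label{sec:grid}

In this section, $G$ is the $\sqrt n\times\sqrt n$ grid with unit populations. We prove that $p\ge n^{-O(k)}$ with a constant that does not depend on $k$. The bound of~\cite{CPT24} does not suffice here, because its factor $2^{-O(k^2)}$ would leave Theorem~\ref{thm:main} exponential in $k$. We start with one partition into nearly rectangular districts and perturb its boundaries without changing any area.

\paragraph{Preliminaries.}
Identify the vertices of $G$ with the unit squares of $[0,\sqrt n]^2$, and let $U_0$ be the set of interior lattice points. For $U\subseteq U_0$, let $\Delta_U$ be four times the identity matrix minus the lattice adjacency matrix of $U$. The entry $\Delta_U^{-1}(u,v)$ is the sum of $4^{-i-1}$ over all walks from $u$ to $v$ in $U$, where $i$ is the length of the walk. For $A=\{a_1,\dots,a_q\}\subseteq U$, Cramer's rule gives
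\begin{equation}\label{eq:kappa}
\kappa_U(A):=\frac{\det\Delta_{U\setminus A}}{\det\Delta_U}=\prod_{i=1}^q\Delta^{-1}_{U\setminus\{a_1,\dots,a_{i-1}\}}(a_i,a_i).
\end{equation}
Every factor is at least $1/4$ and is nondecreasing in the domain. Therefore, if $A_0,U_1,\dots,U_r$ are disjoint subsets of $U_0$ and $A_i\subseteq U_i$ for $i\geq1$, then
\begin{equation}\label{eq:product}
\kappa_{U_0}(A_0\cup A_1\cup\dots\cup A_r)\ge4^{-|A_0|}\prod_{i=1}^r\kappa_{U_i}(A_i).
\end{equation}
Grouping walks by their loop erasure, as in~\cite[Chapter 9]{LL10}, and using \eqref{eq:kappa} gives
\begin{equation}\label{eq:paths}
\Delta_U^{-1}(u,v)=\sum_\gamma\kappa_U(V(\gamma)),
\end{equation}
where $\gamma$ ranges over the simple paths from $u$ to $v$ in $U$.

A \emph{network} is a connected union $\Gamma$ of lattice edges that contains the boundary of the square. Its bounded faces partition $G$ into connected districts $V_i$. Deleting the edges of $G$ that cross $\Gamma$ corresponds to contracting $\Gamma$ in the dual graph. The matrix-tree theorem in the dual graph therefore gives
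\begin{equation}\label{eq:network}
\prod_i\tau(G[V_i])=\tau(G)\,\kappa_{U_0}(V(\Gamma)\cap U_0).
\end{equation}
The \emph{diamond} of an axis-parallel segment is the open square that has the segment as a diagonal.

\begin{lemma}\label{lem:diamond}
Let $U$ be the set of lattice points in the diamond of the segment from $(0,0)$ to $(a,0)$, where $a\ge2$ is an integer. Then $\Delta_U^{-1}((1,0),(a-1,0))\ge1/(8a^4)$.
\end{lemma}
\begin{proof}
In the coordinates $x+y$ and $x-y$, a planar random walk is a pair of independent walks on the line, and the diamond is $(0,a)^2$. So the entry equals $\frac14\sum_iP_i^2$, where $P_i$ is the probability that a walk on the line, started at 1 and killed at $0$ and $a$, is at $a-1$ at time $i$.

The gambler's ruin formulas give $\sum_iP_i=2/a$. They also show that the expected lifetime is $a-1$, and that the expected number of visits to $a-1$ is less than 2 from every starting point. By Markov's inequality, the terms with $i\ge2a^2$ sum to at most $1/a$. The other terms sum to at least $1/a$, so $\sum_iP_i^2\ge1/(2a^4)$ by the Cauchy--Schwarz inequality.
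\end{proof}

\begin{lemma}\label{lem:bricks}
If $n/k$ exceeds a suitable constant, then there is a network with $k$ districts, each of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, that is a union of $O(k)$ lattice segments with pairwise disjoint diamonds. Each interior edge of the network separates two different districts.
\end{lemma}
\begin{proof}
Put $h=\sqrt{n/k}$. Fix the $k$ sizes and divide them into $\lfloor\sqrt k\rfloor$ groups whose cardinalities differ by at most one. Order the unit squares by rows from the bottom, each row from left to right, and cut this order into one \emph{strip} for each group, of the appropriate total size. Every strip has height between $h/2-O(1)$ and $3h+O(1)$. Order each strip by columns from the left, each column from the top down, and cut it into districts of the prescribed sizes. Every district contains more than $h/4$ full columns of its strip. It is connected, because the top and bottom of a strip never rise from left to right.

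The boundary of the square, the borders between strips, and the borders between districts within a strip form a network of total length $O(kh)$. Each border is straight apart from at most one unit step, and every square of side $h$ meets $O(1)$ borders. Break the borders at their corners, and the boundary at the corners of the square. If two of the resulting segments lie on distinct parallel lines at distance less than $h/4$, then their projections onto that direction overlap in length at most 1.

Cut each segment into the fewest possible parts of integer length at most $h/5$, as evenly as possible. There are $O(k)$ parts, each within distance $h$ of $O(1)$ others. Cut each part again at the projections of the endpoints of all parts within distance $h$. The number of segments is still $O(k)$.

Diamonds are open $\ell_1$-balls. Suppose that the diamonds of two segments intersect. Then the segments are within distance $h/5$, so the second round of cuts applied to their parts. If they are perpendicular, then the line through either one misses the interior of the other. If they are parallel, then either their projections have disjoint interiors, or they are unit segments on distinct lines. In all cases the $\ell_1$-distance between the midpoints is at least the sum of the radii, a contradiction.
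\end{proof}

\begin{theorem}\label{thm:grid}
Let $G$ be the square grid with $n$ vertices and unit populations. For all $k$ and $s$ with $\Bal_s(G,k)\ne\emptyset$, we have $p(G,k,s)\ge n^{-O(k)}$, with an absolute constant in the exponent. Consequently, BS$(G,k,s)$ can be solved in time $n^{O(\sqrt k)}\log^{O(1)}(1/\delta)$.
\end{theorem}
\begin{proof}
Since $\Bal_s(G,k)\neq\emptyset$, the sizes $\lfloor n/k\rfloor$ and $\lceil n/k\rceil$ are allowed. There are at most $n^k\tau(G)$ different $k$-forests, so it suffices to find $n^{-O(k)}\tau(G)$ balanced ones. If $n/k$ is bounded, then $\tau(G)\le2^{2n}=2^{O(k)}$, and one forest cut from a Hamilton path is enough.

Otherwise take the network of Lemma~\ref{lem:bricks}. Divide every segment that is not on the boundary of the square into two halves of equal integer length $a$ and, if its length is odd, one unit segment. If $a\ge2$, replace each half by a simple lattice path with the same endpoints whose interior lies in the diamond of that half. The diamonds are disjoint and lie inside the square, so the result is a network with the same face structure. Different choices give different partitions.

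Weight a replacement path by $\kappa_U$ of its interior vertices, where $U$ is the set of lattice points in its diamond. By \eqref{eq:paths} and Lemma~\ref{lem:diamond}, the total weight for one half is at least $1/(8a^4)$. The signed area between a path and its half is an integer in $[-a^2,a^2]$. Reflection reverses its sign and preserves the weight. By the Cauchy--Schwarz inequality, the pairs of paths for the two halves whose signed areas cancel have total product weight at least
\[
\frac1{(8a^4)^2(2a^2+1)}\ge n^{-O(1)}.
\]
If we use such a pair on every modified segment, then every district keeps its size. Apply \eqref{eq:network} and \eqref{eq:product}, where $A_0$ consists of the $O(k)$ endpoints of halves and unit segments that lie in $U_0$. Summing over all choices gives at least $4^{-O(k)}n^{-O(k)}\tau(G)$ balanced forests. The running time follows from the proof of Theorem~\ref{thm:main}, in which we can now take $t=O(k)$ directly.
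\end{proof}

\section{Hardness Results}
\label{sec:hardness}

This section gives two limitations. The first concerns the exponent of any sampler, and the second concerns recombination.

\subsection{The Exponent}

An instance of \emph{Grid Tiling} consists of nonempty sets $S_{ij}\subseteq\{0,\dots,M-1\}^2$ for $1\le i,j\le r$, where $M\geq2$. The task is to choose $(a_{ij},b_{ij})\in S_{ij}$ so that $a_{ij}$ depends only on $i$ and $b_{ij}$ depends only on $j$. Deciding whether an $M$-vertex graph has an $r$-clique reduces in polynomial time to Grid Tiling with the same $r$ and $M$~\cite[Section 14.4.1]{CFK15}. Parameterized hardness of planar balanced partition is known~\cite{CKM20}, and Grid Tiling has been reduced to a related problem on component weights~\cite{MMNT21}. We give a direct reduction because we also need a lower bound on $p$.

\begin{theorem}\label{thm:hard}
Fix a rational number $0\le\eps<1/3$. From an instance of Grid Tiling, one can construct in polynomial time a connected planar graph $G$ with unit populations such that, for $k=4r^2+2$ and $s=\eps n/k$, the following holds. If the instance has no solution, then $\Bal_s(G,k)=\emptyset$. Otherwise $p(G,k,s)\ge n^{-O(k)}$.
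\end{theorem}
\begin{proof}
We first allow positive integer populations. The graph consists of vertices called \emph{hubs} and paths between them called \emph{links}. A link from $u$ to $v$ with value set $Q=\{q_1<\dots<q_l\}$ has interior vertices of populations $q_2-q_1,\dots,q_l-q_{l-1}$, in this order. Dividing its interior into a prefix and a suffix amounts to choosing $q\in Q$. The prefix then has population $q-\min Q$, and the suffix has population $\max Q-q$.

Create a hub $z$ and hubs $x_{ij},y_{ij}$ for all $i,j$. Add a link from $x_{ij}$ to $y_{ij}$ with values $\{a+Mb:(a,b)\in S_{ij}\}$. Add horizontal links from $y_{ij}$ to $x_{i,j+1}$ with values $\{0,1,\dots,M-1\}$, and vertical links from $y_{ij}$ to $x_{i+1,j}$ with values $\{0,M,\dots,(M-1)M\}$. Every row begins with a horizontal link from $z$ and ends with one to $z$, and every column does the same with vertical links. The graph is planar, with $z$ placed outside the grid.

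Let $d$ be a sufficiently large integer, polynomial in $r$ and $M$, such that $\eps d$ is an integer. Give each hub $u$ the population
\[
(1+\eps)d+\sum_{\text{links leaving }u}\min Q-\sum_{\text{links entering }u}\max Q.
\]
The total population so far is $(2r^2+1)(1+\eps)d$. Add $2r^2+1$ further hubs of population $(1-\eps)d$, each adjacent only to $z$. There are now $k$ hubs, and the average district population is $d$.

Since $\eps<1/3$ and $d$ is large, any two hubs together have population greater than $(1+\eps)d$. So every district of a $(k,s)$-BCP contains exactly one hub. Each added hub forms a district by itself, which forces all other districts to have population exactly $(1+\eps)d$. The $(k,s)$-BCPs thus correspond to the choices of one value on every link such that the entering and leaving values have equal sums at every hub. By uniqueness of base-$M$ digits, the equations at $x_{ij}$ and $y_{ij}$ say that both horizontal links carry $a$ and both vertical links carry $Mb$, for some $(a,b)\in S_{ij}$. The equation at $z$ follows from the others. Hence the $(k,s)$-BCPs correspond to the solutions of Grid Tiling.

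Replace every vertex of population $q$ by a vertex of population 1 with $q-1$ pendant leaves. Districts have more than one vertex, so every leaf stays with its neighbor. The resulting graph has $n+O(k)$ edges, and a $k$-forest omits $O(k)$ of them. There are therefore only $n^{O(k)}$ different $k$-forests, and $p\ge n^{-O(k)}$ whenever $p>0$.
\end{proof}

A sampler for planar inputs with $p\ge n^{-O(k)}$ thus decides Clique: run it for its time bound and check the output. A running time polynomial in $n$ and $k$ would imply $\mathrm{NP}=\mathrm{RP}$. A running time $f(k)n^{O(1)}$ would give randomized fixed-parameter algorithms for all of $\mathrm{W}[1]$. A running time $f(k)n^{o(\sqrt k)}$ would solve $r$-Clique in randomized time $f'(r)M^{o(r)}$. We leave the last statement as an implication and do not invoke the Exponential Time Hypothesis, whose refutation has recently been reported (see~\cite{HM26}).

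\subsection{Recombination with Large Slack}

Let $\mathcal R_s(G,k)$ be the graph on $\Bal_s(G,k)$ in which two partitions are adjacent if they differ in exactly two districts. Akitaya et al.~\cite{AKKST} conjectured that, for unit populations, it is connected whenever $G$ is biconnected and $s\ge n/k$. No constant multiple of $n/k$ suffices.

\begin{proposition}\label{prop:recom}
For every $C\ge1$, there are a biconnected planar graph $G$, an integer $k$, and a slack $s\ge Cn/k$ such that $\mathcal R_s(G,k)$ is disconnected.
\end{proposition}
\begin{proof}
Fix an integer $L\ge2C+3$. Take a cycle of length $3L$ and a copy of $K_{2,q}$, with two hubs and $q$ middle vertices. Join the hubs to two distinct vertices of the cycle, by one edge each. This graph is planar and biconnected. Put $k=q-2L+7$ and $s=L-n/k$. For large $q$ we have $n/k\le2$, so $s\ge Cn/k$ and the allowed sizes are $1,\dots,L$.

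A district without a hub either is a single middle vertex or lies in the cycle. The hubs lie in different districts, as otherwise there would be at least $q-L+2\geq k$ singleton districts besides theirs. Suppose that the two hub districts contain $2L-2-x$ middle vertices, where $x\ge0$. Then they contain at most $x$ vertices of the cycle, and exactly $3-x$ districts lie in the cycle. Hence $3L\le(3-x)L+x$, which forces $x=0$.

So every $(k,s)$-BCP divides the cycle into three arcs of $L$ vertices, and all $L$ such divisions occur. A recombination leaves at least one arc unchanged, and one arc determines the other two. Thus $\mathcal R_s(G,k)$ has at least $L$ components.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

Whenever a planar graph has balanced fraction at least $n^{-t}$ with $t\ge k$, the spanning tree distribution on its balanced partitions can be sampled in time $n^{O(\sqrt t)}$. On the square grid this gives $n^{O(\sqrt k)}$ for every number of districts and every feasible slack. We have made no attempt to optimize the constant in the exponent, and the algorithm is not practical as it stands.

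It remains open whether the grid with unit populations admits a sampler that is polynomial in both $n$ and $k$. By Theorem~\ref{thm:hard}, unless $\mathrm{NP}=\mathrm{RP}$, such a sampler must use more about the grid than its planarity and its balanced fraction. A first step would be a running time of $2^{O(\sqrt k\log k)}n^{O(1)}$ for slack $\eps n/k$. Our proof relies on the negative correlation of spanning trees, so it does not apply to the uniform distribution on $\Bal_s(G,k)$. Finally, Proposition~\ref{prop:recom} uses vertices of large degree and many singleton districts. It would be interesting to know how much slack makes $\mathcal R_s(G,k)$ connected for biconnected graphs of a given maximum degree.

\end{document}
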